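# The Singer conjecture for hierarchies, without geometrization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Okun and Schreve proved the Singer conjecture for groups that admit a hierarchy in dimension at most four. Their proof rests on the geometrization of 3-manifolds. We give a short proof that uses the loop theorem instead. The new ingredient is a dimension count on a tree: cutting along walls with vanishing $k$-th $L^2$-Betti number, and turning the walls into mirrors, cannot decrease the $k$-th $L^2$-Betti number.

## 1. Introduction

An action is *geometric* if it is proper and cocompact. We write $b_k(G)$ for the $k$-th $L^2$-Betti number of $G$. It vanishes exactly when the reduced $L^2$-homology does.

Let $G$ act geometrically on a contractible $n$-manifold $M$. Following [OS], a *hierarchy* is a sequence $M=M_0,M_1,\dots,M_{m+1}$ of $G$-manifolds with contractible components such that:

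- $M_{i+1}$ is $M_i$ cut open along a $G$-invariant, collared, properly embedded hypersurface $F_i$ with contractible components;
- the components of $M_{m+1}$ are compact.

**Theorem 1** (Okun–Schreve). *Suppose the action admits a hierarchy and $n\le 4$. Then $b_k(G)=0$ for $k>n/2$. If $\partial M=\emptyset$, then $b_k(G)=0$ for all $k\ne n/2$.*

We allow torsion and topological actions, as in the 2014 preprint of [OS]. The published version (Theorem 4.16) assumes that $G$ is of type VF.

### Previous proofs

The proof in [OS] starts from the Lott–Lück computation for 3-manifolds [LL], which needs Thurston–Perelman geometrization. It passes to 3-manifolds with boundary by Davis's reflection group trick, and then to dimension four by Mayer–Vietoris.

A recent preprint [OAI] proves the Singer conjecture for all closed aspherical 4-manifolds. It needs no hierarchy, but the argument is long. It builds a boundary from finite-energy functions and analyses it using convergence dynamics, Bowditch's pretrees and a local connectivity theorem.

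For right-angled Coxeter groups with nerve $S^2$, the conjecture was proved in [DO] using Andreev's theorem. An elementary proof of that case, by branched covers and mod 2 Betti numbers, appears in [AOS].

### What is new

We prove Theorem 1 without geometrization, the Lott–Lück theorem, Andreev's theorem or any analysis on hyperbolic space. We assume no case of the Singer conjecture in dimension three or more.

These inputs are replaced by one elementary inequality, Lemma 2, which we use twice. It reduces 3-manifolds to right-angled polyhedra (§4), and it reduces right-angled polyhedra to prisms (§3). The final Mayer–Vietoris step (§5) is that of [OS]. We add the observation that the 3-manifolds occurring there inherit splittings from $G$.

Putting mirrors on a hierarchy goes back to Thurston's work on Haken manifolds. Davis and Edmonds [DE] used it to compute Euler characteristics, and Lemma 2 is a counterpart of their formula for a single Betti number. The dimension count is a von Neumann analogue of Friedman's "maximum excess" for sheaves on graphs [F].

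### Background

From topology we use the equivariant loop theorem and the basic structure of reflection groups. Both are stated in §4. The appendix reduces wild actions to smooth ones.

From $L^2$-theory [L] we use the weakly exact Mayer–Vietoris sequence, the additivity of von Neumann dimension, its invariance under induction, and the following standard facts.

- **(L1)** If $H\le G$ has finite index, then $b_k(H)=[G:H]\,b_k(G)$. Finite groups have $b_k=0$ for $k>0$. Products $D_\infty\times H$ have $b_k=0$ for all $k$.
- **(L2)** If $G$ acts on a tree without inversions and with finite quotient, then $b_k(G)\le\sum_v b_k(G_v)+\sum_e b_{k-1}(G_e)$. Here and below, numerical sums run over orbit representatives.
- **(L3)** If $G$ acts geometrically and smoothly on a contractible $n$-manifold, $n\ge1$, then $b_k(G)=0$ for $k\ge n$. Indeed, a top-dimensional $\ell^2$-cycle has constant coefficients, so it is zero.
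- **(L4)** If $G$ acts geometrically on a contractible $n$-manifold without boundary, then $b_k(G)=b_{n-k}(G)$.

## 2. The mirror inequality

Let $G$ act on a tree $T$ without inversions and with finite quotient. A *tree of spaces* over $T$ is a complex $X$ with a geometric cellular $G$-action, built as follows. It has a contractible *piece* $X_v$ for each vertex $v$, with $gX_v=X_{gv}$. For each edge $e=vw$, the pieces $X_v$ and $X_w$ are glued along a contractible subcomplex $X_e$, called a *wall*. The walls are pairwise disjoint. Such an $X$ is contractible.

Now let $H$ act geometrically on a contractible complex $N$, preserving a family of disjoint contractible subcomplexes $F_e$, also called walls. Let $R$ be the free product of groups $\langle r_e\rangle$ of order two, one for each wall. Define the *mirror group* and *mirror space* by
$$H^*=R\rtimes H,\qquad N^*=(R\times N)\big/\big((r,x)\sim(rr_e,x)\text{ for }x\in F_e\big).$$
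Here $R$ acts by left multiplication, and $h(r,x)=(hrh^{-1},hx)$. This action of $H^*$ is geometric.

If there is at least one wall, then $H$ and the even words of $R$ generate a subgroup $H^+$ of index two. The space $N^*$ is a tree of spaces for $H^+$, over the Cayley tree of $R$. It has two orbits of pieces. Each piece, together with its stabilizer and its walls, is a copy of $(N,H,(F_e))$.

In particular, every piece $X_v$ of a tree of spaces has a mirror group $G_v^*$.

**Lemma 2.** *Suppose that all wall stabilizers have $b_k=0$. Then, in the two settings above,*
$$\text{(a)}\quad b_k(H)\le b_k(H^*),\qquad\qquad\text{(b)}\quad b_k(G)\le\sum_v b_k(G_v^*).$$

*Proof.* We may assume there is a wall. Write $\mathcal H$ for reduced $\ell^2$-homology in degree $k-1$, and $\bigoplus$ for Hilbert sums. Inclusion induces maps
$$i_v:\bigoplus_{e\ni v}\mathcal H(X_e)\to\mathcal H(X_v).$$
A *flow* is a square-summable family of vectors $z_v=(z_{v,e})_{e\ni v}\in\ker i_v$, one for each vertex of $T$, such that $z_{v,e}+z_{w,e}=0$ on every edge $e=vw$.

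The flows form a Hilbert $G$-module $Z$. It is isomorphic to the kernel of the Mayer–Vietoris map $\bigoplus_e\mathcal H(X_e)\to\bigoplus_v\mathcal H(X_v)$. The walls have no reduced $\ell^2$-homology in degree $k$, so
$$b_k(G)=\sum_v b_k(G_v)+\dim_G Z.\tag{1}$$
Applied to $N^*$, this gives $2b_k(H^*)=b_k(H^+)\ge 2b_k(H)$, which is (a).

For (b), consider any $G$-equivariant family of closed subspaces $K_e\subseteq\mathcal H(X_e)$. Put
$$A_v=\ker i_v\cap\bigoplus_{e\ni v}K_e,\qquad \delta_v=\dim_{G_v}A_v-\tfrac12\dim_{G_v}\bigoplus_{e\ni v}K_e .$$
Define a bounded $G$-map
$$\sigma:\bigoplus_vA_v\to\bigoplus_eK_e,\qquad(\sigma z)_e=z_{v,e}+z_{w,e}\quad(e=vw).$$
Its kernel consists of flows. Since each edge has two ends, the dimension of its source minus that of its target is $\sum_v\delta_v$. Hence
$$\dim_GZ\ge\sum_v\delta_v.\tag{2}$$

Now take $K_e$ to be the closure of $\{z_{v,e}:z\in Z\}$, where $v$ is either end of $e$. Then $\ker\sigma=Z$.

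For this choice $\sigma$ also has dense image. To see this, take a flow $z$ and an edge $e=vw$. Keep $z$ on the component of $T-e$ containing $v$, and replace it by zero on the other component. The map $\sigma$ sends the result to the vector that equals $z_{v,e}$ at $e$ and zero elsewhere.

So equality holds in (2), and (1) becomes
$$b_k(G)=\sum_v\big(b_k(G_v)+\delta_v\big).\tag{3}$$

Finally, fix $v$. In the mirror space $X_v^*$, give every copy of the wall $X_e$ the same subspace $K_e$. This family is equivariant, and both orbits of pieces contribute the number $\delta_v$. Applying (1) and (2) to $X_v^*$ gives
$$2b_k(G_v^*)=b_k(G_v^+)\ge 2b_k(G_v)+2\delta_v .$$
Sum over $v$ and compare with (3). ∎

## 3. Right-angled polyhedra

For a flag complex $L$, the right-angled Coxeter group $W_L$ has one generating involution for each vertex, and adjacent generators commute. The next statement is due to Davis and Okun [DO]. We deduce it from Lemma 2, borrowing the observation about the octahedron from [AOS].

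**Lemma 3.** *If $L$ is a flag triangulation of $S^2$, then $b_2(W_L)=0$.*

*Proof.* Let $L$ be a counterexample with the fewest vertices. It is not a suspension, since otherwise $W_L$ would have a direct factor $D_\infty$.

Call a cycle *induced* if it has length at least four and no chords. Vertex links are induced because $L$ is flag. An induced cycle $C$ divides $L$ into two discs $D_1,D_2$, which are full subcomplexes, and
$$W_L=W_{D_1}*_{W_C}W_{D_2}.$$
Accordingly, the Davis complex of $W_L$ is a tree of spaces. Its walls are copies of the Davis complex of $W_C$, which is a plane, so $b_2(W_C)=0$.

The mirror group of $W_{D_i}$ is obtained by adding one involution that commutes with $W_C$. It is therefore $W_{L_i}$, where $L_i=D_i\cup\operatorname{Cone}(C)$ is again a flag 2-sphere. Lemma 2 gives
$$b_2(W_L)\le b_2(W_{L_1})+b_2(W_{L_2}).$$
If both discs had at least two interior vertices, both $L_i$ would be smaller than $L$. Hence:

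> $(*)$ Every induced cycle has a single vertex on one of its sides, and is the link of that vertex.

*Some edge lies in no induced 4-cycle.* If there are no induced 4-cycles, this is clear. Otherwise $(*)$ gives a vertex $v$ with link $abcd$. Suppose that $va$ and $vb$ both lie in induced 4-cycles. These have the form $vaxc$ and $vbyd$, with $x,y$ outside the star of $v$. By planarity the paths $axc$ and $byd$ meet, so $x=y$. Since $L$ is flag, it is then the octahedron, which is a suspension. This proves the claim.

Let $vw$ be such an edge. By flagness, $v$ and $w$ have exactly two common neighbours $a,b$, and these are not adjacent. The links of $v$ and $w$ have the form $w\,a\,P\,b$ and $v\,a\,Q\,b$, where $P,Q$ are disjoint nonempty paths. No edge joins $P$ to $Q$, by the choice of $vw$.

Thus $a,P,b,Q$ form an induced cycle, with exactly $v$ and $w$ on one side. By $(*)$ there is a single vertex $z$ on the other side.

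The induced cycle $avbz$ has $P$ on one side, and $w$ and $Q$ on the other. So $P$ is a single vertex by $(*)$. Likewise $Q$ is a single vertex. Then $L$ is a suspension with poles $a,b$, a contradiction. ∎

## 4. Three-manifolds

Finite groups have *depth* $0$. A group has *depth at most $d$* if some finite-index subgroup acts without inversions on a tree, with vertex stabilizers of depth at most $d-1$. This property passes to subgroups and to finite-index overgroups.

In this section all actions are smooth. We prove:

**Theorem 4.** *Let $\Gamma$ have finite depth and act geometrically on a contractible 3-manifold $Y$, possibly with boundary. Then $b_k(\Gamma)=0$ for $k\ge2$.*

### Cutting along planes

This subsection is the classical Stallings–Waldhausen construction, carried out equivariantly.

**Equivariant loop theorem** ([MY], [JR]; see also [BMP, Ch. 3]). *Let $H$ act geometrically on a 3-manifold $N$. If some component of $\partial N$ is not $\pi_1$-injective, then there is a properly embedded disc $D$, with $\partial D$ essential in $\partial N$, such that every $H$-translate of $D$ equals $D$ or is disjoint from it.*

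Let $G$ act geometrically on a 3-manifold. Let $S$ be an invariant cocompact surface without boundary, with an invariant co-orientation. A *compression* of $S$ is surgery along one orbit of disjoint discs that meet $S$ exactly in their boundaries, these being essential in $S$.

*Every sequence of compressions is finite.* A compression cuts one component $O$ of the compact orbifold $S/G$ into at most two parts, whose orbifold Euler characteristics sum to $\chi(O)$. It then caps these parts off. A part with $\chi>0$ would lift to a disc in $S$ bounded by an essential curve, which is impossible. So each part has $\chi\ge\chi(O)$.

Capping adds at least $1/\mu$, where $\mu$ bounds the orders of point stabilizers, because a finite group acting on a disc fixes a point. Thus $O$ is replaced by at most two components, each with $\chi\ge\chi(O)+1/\mu$. Connected 2-orbifolds have $\chi\le2$, so the process stops.

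**Lemma 5.** *Let $G$ act geometrically on a contractible 3-manifold $X$ without boundary, and without inversions on a tree $T'$. Then $X$ is a tree of spaces whose walls are properly embedded planes, and in which the stabilizer of each piece fixes a vertex of $T'$.*

The family of walls may be empty.

*Proof.* Finite groups fix points of trees, so there is a $G$-map $X\to T'$. Make it smooth over the open edges, and choose a regular value in each edge equivariantly. The preimage $S$ of these values is an invariant, invariantly co-oriented surface. The stabilizer of each region of $X-S$ fixes a vertex of $T'$.

Suppose a component of $S$ is not simply connected. Since $\pi_1X=1$, van Kampen's theorem shows that some component of $X$ cut along $S$ has a boundary component that is not $\pi_1$-injective. The loop theorem gives a disc there. Its $G$-translates all meet $S$ from the same side, so distinct translates are disjoint. Compress along them.

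Each new region is part of a single old region with 2-handles attached, so its stabilizer still fixes a vertex. After finitely many steps, $S$ consists of planes and spheres.

Each sphere bounds a compact submanifold of $X$, which contains no plane of $S$. There are finitely many orbits of these submanifolds, so each lies in a maximal one. Delete all the spheres. This fills the maximal submanifolds into the surrounding regions, and does not change the stabilizers of those regions.

The dual graph of the remaining planes is a tree, because $X$ is simply connected. Each piece is a retract of $X$, because a plane is an absolute retract. So the pieces are contractible. ∎

### Induction on depth

Let $X$ be a contractible 3-manifold without boundary. A *reflection* is an involution of $X$ that fixes a surface pointwise. A *right-angled reflection group* is a group $W$ generated by reflections and acting properly and faithfully, with abelian point stabilizers. The trivial group is allowed. The fixed surfaces of the reflections in $W$ divide $X$ into *chambers*.

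We use two standard facts ([D1]; [D2, Chs. 8 and 10]).

- **(R1)** $W$ permutes the chambers simply transitively.
- **(R2)** If $W$ is cocompact, then $W\cong W_L$ for a flag triangulation $L$ of $S^2$. This triangulation is dual to the boundary of a chamber.

**Proposition 6.** *Let $G$ act geometrically on $X$. Suppose that $W\trianglelefteq G$ is a right-angled reflection group and that $G/W$ has finite depth. Then $b_2(G)=0$.*

*Proof.* We induct on the depth $d$ of $G/W$. If $d=0$, then $W$ has finite index, and the result follows from (R2), Lemma 3 and (L1).

Let $d>0$. After passing to a finite-index subgroup containing $W$, we may assume that $G/W$ acts without inversions on a tree, with vertex stabilizers of depth less than $d$. Apply Lemma 5 to the resulting action of $G$. The wall stabilizers have $b_2=0$ by (L3). By Lemma 2(b), it suffices to show that $b_2(H^*)=0$ for the stabilizer $H$ of each piece $N$.

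The mirror space $N^*$ is a contractible 3-manifold without boundary. An invariant collar of $\partial N$ makes the action of $H^*=R\rtimes H$ smooth. Put
$$W^*=R\rtimes(H\cap W)\trianglelefteq H^*.$$
The quotient $H^*/W^*=H/(H\cap W)$ embeds in a vertex stabilizer of $G/W$, so it has depth less than $d$. It remains to check that $W^*$ is a right-angled reflection group on $N^*$.

Let $w\in H\cap W$. Join a generic point $x\in\operatorname{int}N$ to $wx$ by a generic path in $\operatorname{int}N$. The path crosses, in order, the fixed surfaces of reflections $s_1,\dots,s_l\in W$. By (R1), $w=s_l\cdots s_1$. Each $s_j$ fixes a piece of surface in $\operatorname{int}N$, so it lies in $H$ and acts on $N^*$ as a reflection. The generators $r_e$ of $R$ are also reflections. Hence $W^*$ is generated by reflections.

The action of $W^*$ is faithful, since that of $H\cap W$ on $N$ is. The stabilizer of a point $x\in N$ is $(H\cap W)_x$ if $x$ is interior, and $\langle r_e\rangle\times(H\cap W)_x$ if $x$ lies on the wall $F_e$. These groups are abelian, and every point stabilizer is conjugate to one of them.

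The inductive hypothesis now gives $b_2(H^*)=0$. ∎

*Proof of Theorem 4.* By (L3) we need only treat $k=2$. As long as some boundary component is not simply connected, cut $Y$ along an orbit of discs given by the loop theorem. The pieces remain contractible, being retracts. Each cut compresses the boundary, so the process stops. Disc stabilizers are finite, so by (L2) it suffices to show that $b_2(H)=0$ for the stabilizer $H$ of each final piece $N$.

If $\partial N$ contains a sphere, then $N$ is compact, because $H_2(N;\mathbb Z)=0$. In that case $H$ is finite.

Otherwise $\partial N$ is a possibly empty union of planes, which we take as walls. Proposition 6 applies to the action of $H^*$ on $N^*$, with $W=R$, since $H^*/R=H$ has finite depth. By Lemma 2(a), $b_2(H)\le b_2(H^*)=0$. ∎

By the appendix, Theorem 4 also holds for topological actions.

## 5. Proof of Theorem 1

Let $N$ be a component of $M_i$. Its stabilizer acts on the tree dual to $F_i\cap N$, which we subdivide to avoid inversions. The vertex groups are stabilizers of components of $M_{i+1}$ or of $F_i$. Each edge group has index at most two in the stabilizer of a component of $F_i$, and it also stabilizes a component of $M_{i+1}$.

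The components of $M_{m+1}$ have finite stabilizers. By downward induction on $i$, the group $G$ has finite depth. Hence so do all its subgroups.

We now show that $b_k(G)=0$ for $k>n/2$.

- For $n\le2$ the action is smoothable, and the claim follows from (L1) and (L3).
- For $n=3$ the claim is Theorem 4.
- For $n=4$, the stabilizer of each component of $F_i$ has finite depth and acts geometrically on a contractible 3-manifold. By Theorem 4 it has $b_k=0$ for $k\ge2$. By (L2) and downward induction on $i$, the stabilizer of each component of $M_i$ has $b_k=0$ for $k\ge3$. For $i=0$ this stabilizer is $G$.

If $\partial M=\emptyset$, then (L4) gives the vanishing for $k<n/2$. ∎

## Appendix: topological actions on 3-manifolds

Let $\Gamma$ act geometrically by homeomorphisms on a contractible 3-manifold $Y$. If $\Gamma$ is virtually torsion-free, as in the published version of [OS], pass to a torsion-free subgroup of finite index and smooth the quotient by Moise's theorem. Nothing more is needed in that case.

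In general the action may be wild, an issue that arises equally before applying geometrization. We use Pardon's smoothing theorem [P]:

> A continuous action of a finite group on a smooth, possibly noncompact, 3-manifold can be approximated in the strong $C^0$ topology by smooth actions. The action can be left unchanged on a closed invariant set near which it is already smooth.

We apply it one chart at a time to obtain a smooth geometric action of $\Gamma$. Proper actions on surfaces are smoothable. After attaching an outer collar, we may therefore assume that the action is smooth near a closed invariant collar $B_0$ of $\partial Y$.

Using point stabilizers and small neighbourhoods, choose finitely many finite subgroups $H_j$ and compact sets $C_j\subset\operatorname{int}C_j'\subset C_j'\subset\operatorname{int}Y$ such that:

- the translates of the sets $\operatorname{int}C_j$ cover the closure of $Y-B_0$;
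- $gC_j'\cap C_j'=\emptyset$ for $g\notin H_j$.

Both conditions survive changes of the action that are uniformly small in an invariant proper metric.

Suppose there is an invariant smooth structure near $B=B_0\cup\Gamma C_1\cup\dots\cup\Gamma C_{j-1}$. Choose a closed invariant neighbourhood $B'$ of $B$ inside its domain, and put $V=H_j\cdot\operatorname{int}C_j'$. By the relative form of Moise's theorem, the smooth structure near $B'\cap V$ extends over $V$. By Pardon's theorem, approximate the $H_j$-action on $V$ by a smooth action $h\mapsto\tilde h$. Choose it to be unchanged on $B'\cap V$, with small error tending to zero at the frontier of $V$.

Choose representatives $\gamma$ for $\Gamma/H_j$, including $1$. The sets $\gamma V$ are disjoint, and we transport the smooth structure of $V$ to each of them. When $g\gamma=\gamma'h$, let $g$ act on $\gamma V$ by $\gamma'\tilde h\gamma^{-1}$. Keep the old action elsewhere.

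The new action is continuous and uniformly close to the old one, so it is geometric. It is smooth near $B\cup\Gamma C_j$. After finitely many steps it is smooth everywhere.
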